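\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\title{A Counting Proof of the Zhang--Xiao Theorem on Almost Optimal
Resilient Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Xiao constructed $m$-resilient Boolean functions on an even
number $n$ of variables with nonlinearity $>2^{n-1}-2^{n/2}$. Their
theorem is proved here, for every function in their construction and
with the same bounds, by a direct count. Each row of the truth table
is labelled by a binary word. Flipping one input bit gives the
resiliency. It also shows that an affine function is wrong on exactly
half of a row, unless the label is a prefix of its coefficient vector.
A word has only one prefix of each length, and this gives the
nonlinearity. No Walsh spectrum is computed. The same count handles
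the degree-optimized functions, and the resiliency and nonlinearity of
the improved construction.
\end{abstract}

\section{Introduction}

A combining function in a stream cipher should be resilient, far from
all affine functions, and of high algebraic degree. Following
\cite{ZX}, we record the number of variables, the order of resiliency,
the degree and the nonlinearity of $f$ as $(n,m,d,N_f)$.

For even $n$, the largest possible nonlinearity is
$2^{n-1}-2^{n/2-1}$, and no balanced function has it \cite{Rothaus}.
The main theorem of Zhang and Xiao \cite[Theorem 1]{ZX} gives resilient
functions that come close to this value. Our purpose is to simplify its
proof. The relevant earlier work is the following.

1) Camion et al.\ \cite{Camion} obtained resilient functions by
concatenating affine functions. Seberry et al.\ \cite{Seberry} and
Dobbertin \cite{Dobbertin} balanced a bent concatenation by replacing
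its constant piece. Sarkar and Maitra \cite{Sarkar} and Maitra and
Pasalic \cite{Maitra} passed the value $2^{n-1}-2^{n/2}$ with resilient
functions.

2) Zhang and Xiao \cite{ZX} concatenate several families of partially
linear functions. They first compute Walsh transforms to show that each
family has disjoint spectra. They then expand the Walsh transform of
the concatenation, estimate it family by family, and convert the result
into a distance. For resiliency they appeal to a theorem of
Siegenthaler \cite{Siegenthaler}.

3) The generalized Maiorana--McFarland (GMM) construction
\cite{ZX2}, \cite{ZP} uses affine pieces of several sizes, and often
gives better parameters. The proof in \cite{ZX2} is the simplest that we
know for a result of this kind. It is written out for two sizes. It
evaluates one character sum for each size, in two cases, and applies
the Xiao--Massey characterization of resiliency \cite{Xiao}. It does not
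treat the arbitrary bent components allowed in \cite{ZX}.

4) Sets of disjoint spectra functions have since been studied for their
own sake. Wang et al.\ \cite{Wang} review this work and insert new sets
into the framework of \cite{ZX}.

In this paper we regard the coefficient vectors of all the families as
one set of distinct words of different lengths. The families then need
no separate treatment, and one pairing of inputs gives both resiliency
and nonlinearity straight from their definitions. This removes the
character sums, the disjoint spectra lemma, and the theorems of
Siegenthaler and of Xiao and Massey.

The constructions below are those of Zhang and Xiao. Pairing inputs
along a linear variable is folklore, and adding up distances piece by
piece is an old method (see, e.g., \cite{Sarkar}). The cancellation that
the pairing detects is the one expressed through spectra in
\cite[Lemma 3]{ZX} and in \cite{ZX2}. Our contribution is the shorter
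route to the theorem, together with an upper bound on the nonlinearity
that comes from the same count.

Section 2 fixes the definitions and Section 3 introduces the labels.
The main theorem is proved in Section 4. Sections 5 and 6 apply the
argument to the two variants in \cite{ZX}, and Section 7 ends with a
question.

\section{Preliminary}

Let $\mathcal{B}_r$ be the set of functions from $\F^r$ to $\F$. We
write $\oplus$ for addition in $\F$, $c\cdot x$ for the usual inner
product, and $wt(c)$ for the number of ones in $c$. The degree $\deg(g)$
is that of the algebraic normal form of $g$, and $g$ is affine if
$\deg(g)\leq 1$. The distance $d(g,\ell)$ is the number of inputs at
which $g$ and $\ell$ differ. The nonlinearity $N_g$ is the least
distance from $g$ to an affine function.

\medskip
\emph{Definition 1:} A function is balanced if it takes the values $0$
and $1$ equally often. It is $m$-resilient if it is balanced whenever
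at most $m$ of its variables are fixed to constants.

\medskip
\emph{Definition 2:} A function $h\in\mathcal{B}_{2k}$ is bent if its
distance to every affine function is $2^{2k-1}\pm2^{k-1}$. For even $n$,
a function $f\in\mathcal{B}_n$ is almost optimal if
\[
2^{n-1}-2^{n/2}\leq N_f<2^{n-1}-2^{n/2-1}.
\]

We allow $k=0$. The zero function on the one-point space $\F^0$ is bent,
since its distances to the two constants are $\frac12\pm\frac12$.

It is classical that $N_h\leq 2^{2k-1}-2^{k-1}$ for every
$h\in\mathcal{B}_{2k}$, with equality exactly when $h$ is bent
\cite{Rothaus}. A balanced function is at distance $2^{2k-1}$ from $0$,
so it is not bent. Hence the upper inequality in Definition 2 holds for
every balanced function. This is the only outside fact that we use, and
Remark 2 shows how to do without it in the main theorem.

All the cancellation that we need is the following observation.
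\begin{quote}
$(*)$\quad If $g=x_i\oplus g_1$ and $g_1$ does not depend on $x_i$, then
$g$ is balanced, because flipping $x_i$ exchanges its zeros and its ones.
\end{quote}

\section{A Large Set of Labels}

From now on $n=2p$. We view $f\in\mathcal{B}_n$ as a square table with
entries $f(y,x)$, where $y,x\in\F^p$. Row $y$ of the table is the
function $x\mapsto f(y,x)$. A word $c\in\F^t$, $t\leq p$, is a prefix of
$\alpha\in\F^p$ if $c=(\alpha_1,\ldots,\alpha_t)$.

\medskip
\emph{Definition 3:} Let $m$ be a positive integer, and let $K$ be a
subset of $\{0,1,\ldots,\lfloor(p-m-1)/2\rfloor\}$ containing $0$. A
label is a binary word that has more than $m$ ones and has length $p-2k$
for some $k\in K$.

\medskip
Every row can be given a label of its own precisely when
\begin{equation}\label{enough}
\sum_{k\in K}\ \sum_{j=m+1}^{p-2k}\binom{p-2k}{j}\geq 2^p.
\end{equation}
We put $\kappa=\max K$. There are fewer than $2^p$ labels of length $p$,
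so (\ref{enough}) forces $\kappa\geq1$.

\section{Main Construction}

\emph{Construction 1 (Zhang and Xiao):} Let $n=2p\geq12$, and let $m$
and $K$ satisfy (\ref{enough}). Choose distinct labels $c_y$,
$y\in\F^p$, and let $p-2k_y$ be the length of $c_y$. Choose bent
functions $h_y\in\mathcal{B}_{2k_y}$ of degree at most $\max\{2,k_y\}$,
with $h_y=0$ when $k_y=0$. Set
\begin{equation}\label{f}
f(y,x)=c_y\cdot x'\oplus h_y(x''),
\end{equation}
where $x'$ consists of the first $p-2k_y$ coordinates of $x$, and $x''$
of the others.

\medskip
\emph{Remark 1:} In the notation of \cite{ZX},
$K=\{0\}\cup\{k: a_k=1\}$. Row $y$ is $\phi(y)\in\Gamma_{k_y}$, and the
labels are distinct because $\phi$ is injective. As in the proof given
there, a family $\Gamma_k$ with $k\geq1$ is used only if $a_k=1$.

\medskip
\emph{Theorem 1:} Every function $f$ of Construction 1 is an almost
optimal $(n,m,d,N_f)$ function with $d\leq n/2+\max\{2,\kappa\}$ and
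\begin{equation}\label{bound}
N_f\geq 2^{n-1}-2^{n/2-1}-\sum_{k\in K,\ k\geq1}2^{n/2-k-1}.
\end{equation}

\emph{Proof:} Fix at most $m$ variables. In each remaining row, one of
the more than $m$ variables of $c_y\cdot x'$ is still free, so what
remains of the row is balanced by $(*)$. Thus $f$ is $m$-resilient.

Let $\ell(y,x)=\alpha\cdot x\oplus\beta\cdot y\oplus\varepsilon$ be
affine, and count the ones of $f\oplus\ell$ in row $y$. If $c_y$ is not
a prefix of $\alpha$, apply $(*)$ at a position where they differ: the
count is $2^{p-1}$. If $c_y$ is a prefix of $\alpha$, then $x'$ cancels,
leaving $2^{p-2k_y}$ copies of the sum of $h_y$ and an affine function:
the count is $2^{p-1}\pm2^{p-k_y-1}$. Adding the rows gives
\begin{equation}\label{count}
d(f,\ell)=2^{n-1}+\sum_{y:\ c_y\text{ is a prefix of }\alpha}
\pm\,2^{p-k_y-1}.
\end{equation}
The labels are distinct and $\alpha$ has one prefix of each length, so
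each $k\in K$ occurs at most once in this sum. This proves
(\ref{bound}).

Since $\sum_{k\in K}2^{p-k-1}<2^p$ and $f$ is balanced, $f$ is almost
optimal. Finally, each monomial of $f$ has at most $p$ variables from
$y$ and, by (\ref{f}), at most $\max\{2,\kappa\}$ from $x$. $\Box$

\medskip
The proof of the main theorem is now complete. The rest of the paper
contains consequences and variants. We first check that (\ref{enough})
can be met for every $m$ and all large even $n$.

\medskip
\emph{Corollary 1:} If $n$ is even and $1\leq m\leq n/4-\sqrt{n/2}$,
then there is an $m$-resilient $f\in\mathcal{B}_n$ with
$N_f\geq2^{n-1}-2^{n/2-1}-2^{n/2-2}>2^{n-1}-2^{n/2}$.

\medskip
\emph{Proof:} The hypothesis reads $1\leq m\leq p/2-\sqrt p$. It gives
$p\geq8$ and $p-m\geq3$, so we may take $K=\{0,1\}$. The weight of a
random word of length $p$ is symmetric about $p/2$ and has variance
$p/4$. By Chebyshev's inequality, at most $2^{p-3}$ words of length $p$
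have weight $\leq m$. Appending two zeros shows that the same bound
holds for length $p-2$. So there are at least
$2^p+2^{p-2}-2\cdot2^{p-3}=2^p$ labels. Apply Theorem 1 with
$h_y=x_{p-1}x_p$ whenever $k_y=1$. $\Box$

\medskip
\emph{Remark 2:} Equation (\ref{count}) also gives
\begin{equation}\label{upper}
N_f\leq2^{n-1}-2^{n/2-1}-2^{n/2-\kappa-1}.
\end{equation}
To see this, pad every label shorter than $p$ to length $p$ by appending
$10\cdots0$. The $2^p$ rows now carry nonzero words of length $p$, so two
of them carry the same word $\alpha$. Distinct short labels remain
distinct after padding. Hence $\alpha$ is the label of a row $y_0$, and
some proper prefix of $\alpha$ is the label of another row. Let $y_1$ be
the row with the longest such prefix. As $y_0\neq y_1$, we can prescribe
$\beta\cdot y\oplus\varepsilon$ at both points, and so make both of their
signs in (\ref{count}) negative. The other terms add up to at most
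$2^{p-k_{y_1}-1}-2^{p-\kappa-1}$, and (\ref{upper}) follows.

This proves the upper inequality of Definition 2 without quoting any
result. It also shows that (\ref{bound}) is an equality when
$K=\{0,\kappa\}$.

\medskip
\emph{Remark 3:} The argument applies equally to the GMM functions of
\cite[Section 3.2]{ZX2}, with any number of sizes. Cut $\F^n$ into
pieces, each obtained by fixing all but the first $t$ variables, where
$t$ depends on the piece. On each piece let $f$ be
$c\cdot(x_1,\ldots,x_t)$ plus a constant, the words $c$ being distinct
and of weight $>m$. Then $f$ is $m$-resilient by $(*)$. A piece
contributes $2^{t-1}$ to $d(f,\ell)$ unless $c$ is a prefix of the
coefficient vector of $\ell$. Hence $N_f\geq2^{n-1}-\sum_t2^{t-1}$, where
the sum is over the values of $t$ that occur.

\medskip
\emph{Example 1} (cf.\ \cite[Example 1]{ZX})\emph{:} Let $n=16$, $m=1$
and $K=\{0,2\}$. Put $c_y=y$ when $wt(y)\geq2$. Give the other nine rows
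nine of the eleven labels of length $4$, and $h_y=x_5x_6\oplus x_7x_8$.
The coefficient of $y_1\cdots y_8$ in $f$ is the sum of all rows, which
is quadratic. By Theorem 1 and Remark 2, $f$ is a
$(16,1,10,2^{15}-2^7-2^5)$ function.

\section{Degree Optimization}

Following an idea of Pasalic \cite{Pasalic}, Zhang and Xiao raise the
degree to $n-m-1$ by adding a monomial to one row. We recover their
result \cite[Theorem 2]{ZX} by noting how few entries of the table change.

\medskip
\emph{Construction 2 (Zhang and Xiao):} Let $I\subset\{1,\ldots,p\}$ have
$m+1$ elements, and let $S$ be the set of words of length $p$ that are
$1$ throughout $I$. Take $f$ from Construction 1 such that exactly one
row $y_0$ has its label in $S$. This is possible when the left side of
(\ref{enough}) is at least $2^p+2^{p-m-1}-1$. Obtain $f'$ by
complementing $f$ on the $2^{m+1}$ points of
\[
Q=\{(y_0,x): x_i=1\text{ for all }i\notin I\}.
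\]

\emph{Theorem 2:} The function $f'$ is an almost optimal
$(n,m,n-m-1,N_{f'})$ function, and $N_{f'}$ satisfies the bound
(\ref{bound}).

\medskip
\emph{Proof:} Row $y_0$ has gained the monomial $\prod_{i\notin I}x_i$.
Observation $(*)$ still applies to its $m+1$ variables indexed by $I$, so
$f'$ is $m$-resilient as before.

Let $\ell$ and $\alpha$ be as in the proof of Theorem 1. If
$\alpha\notin S$, then $f\oplus\ell$ is balanced on $Q$ by $(*)$, so
$d(f',\ell)=d(f,\ell)$. If $\alpha=c_{y_0}$, the earlier estimate stands,
since it allowed row $y_0$ to contribute $0$. Any other $\alpha\in S$ is
not the label of a row. Then the term $\pm2^{p-1}$ is absent from
(\ref{count}), which makes up for a change at $2^{m+1}\leq2^{p-1}$
points. So (\ref{bound}) holds for $f'$, and $f'$ is almost optimal.

We have $p-m-1\geq2\kappa\geq2$. If $p-m-1=2$, there would be only one
label shorter than $p$, whereas at least $p+1$ words of length $p$ are
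not labels. This contradicts (\ref{enough}). Hence
$\max\{2,\kappa\}<p-m-1$, and $\deg(f)<n-m-1$. The indicator of $Q$ has
degree $n-m-1$, and therefore so has $f'$. $\Box$

\section{Improved Version of the Main Construction}

In \cite[Construction 3]{ZX}, the bent functions are replaced by
resilient ones, so that words of smaller weight can serve as labels. The
following form includes that construction.

\medskip
\emph{Construction 3:} Let $K\subseteq\{0,\ldots,\lfloor p/2\rfloor\}$.
Choose distinct words $c_y$, $y\in\F^p$, of lengths $p-2k_y$ with
$k_y\in K$. Choose $h_y\in\mathcal{B}_{2k_y}$ so that $h_y$ is
$(m-wt(c_y))$-resilient whenever $wt(c_y)\leq m$. Define $f$ by
(\ref{f}). For $k\in K$, let $\nu_k\leq2^{2k-1}$ be a lower bound on the
nonlinearities of the functions $h_y$ with $k_y=k$.

\medskip
\emph{Theorem 3:} The function $f$ is $m$-resilient, and
\[
N_f\geq2^{n-1}-\sum_{k\in K}2^{p-2k}\,(2^{2k-1}-\nu_k).
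\]

\emph{Proof:} Fix at most $m$ variables and consider a remaining row. If
a variable of $c_y\cdot x'$ is free, apply $(*)$. Otherwise
$c_y\cdot x'$ is constant and at most $m-wt(c_y)$ variables of $h_y$ are
fixed, so the row is again balanced.

In the count of $d(f,\ell)$, a row contributes at least
$2^{p-2k_y}\nu_{k_y}$ if $c_y$ is a prefix of $\alpha$, and exactly
$2^{p-1}$ otherwise. The first case occurs at most once for each $k$.
$\Box$

\medskip
\emph{Remark 4:} With $\nu_0=0$, this is the nonlinearity bound of
\cite[Theorem 3]{ZX}. It makes $f$ almost optimal whenever the subtracted
sum is at most $2^p$. We do not claim the degree statement of that
theorem. It is deduced there from the presence of one row of degree
$p-m-1$, but the leading terms of several such rows can cancel in the
coefficient of $y_1\cdots y_p$.

\section{Conclusion and an Open Problem}

The theorem of Zhang and Xiao follows from two facts: a function with a
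free linear variable is balanced, and a word has one prefix of each
length.

Construction 2 reaches the degree $n-m-1$ by leaving many labels unused.
We do not know whether this cost can always be avoided. Does
(\ref{enough}) alone imply that some $m$-resilient function of degree
$n-m-1$ satisfies (\ref{bound})?

\begin{thebibliography}{99}

\bibitem{Camion} P. Camion, C. Carlet, P. Charpin, and N. Sendrier, ``On
correlation-immune functions,'' in Advances in Cryptology - CRYPTO'91,
Springer-Verlag, 1992, pp. 86--100.

\bibitem{Dobbertin} H. Dobbertin, ``Construction of bent functions and
balanced Boolean functions with high nonlinearity,'' in Fast Software
Encryption 1994, LNCS vol. 1008, Springer-Verlag, 1995, pp. 61--74.

\bibitem{Maitra} S. Maitra and E. Pasalic, ``A Maiorana--McFarland type
construction for resilient Boolean functions on $n$ variables ($n$ even)
with nonlinearity $>2^{n-1}-2^{n/2}+2^{n/2-2}$,'' Discrete Applied
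Mathematics, vol. 154, pp. 357--369, 2006.

\bibitem{Pasalic} E. Pasalic, ``Maiorana--McFarland class: degree
optimization and algebraic properties,'' IEEE Transactions on Information
Theory, vol. 52, no. 10, pp. 4581--4594, 2006.

\bibitem{Rothaus} O. S. Rothaus, ``On `bent' functions,'' Journal of
Combinatorial Theory, Ser. A, vol. 20, pp. 300--305, 1976.

\bibitem{Sarkar} P. Sarkar and S. Maitra, ``Construction of nonlinear
Boolean functions with important cryptographic properties,'' in Advances
in Cryptology - EUROCRYPT 2000, LNCS vol. 1807, Springer-Verlag, 2000,
pp. 485--506.

\bibitem{Seberry} J. Seberry, X.-M. Zhang, and Y. Zheng, ``Nonlinearly
balanced Boolean functions and their propagation characteristics,'' in
Advances in Cryptology - CRYPTO'93, LNCS vol. 773, Springer-Verlag, 1994,
pp. 49--60.

\bibitem{Siegenthaler} T. Siegenthaler, ``Correlation-immunity of nonlinear
combining functions for cryptographic applications,'' IEEE Transactions on
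Information Theory, vol. 30, no. 5, pp. 776--780, 1984.

\bibitem{Wang} C. Wang, X. Zhang, C. Tang, and Z. Zhou, ``Explicit
constructions of maximum-cardinality families of plateaued functions with
pairwise disjoint Walsh supports,'' arXiv:2609.21389, 2026.

\bibitem{Xiao} G. Z. Xiao and J. L. Massey, ``A spectral characterization
of correlation-immune combining functions,'' IEEE Transactions on
Information Theory, vol. 34, no. 3, pp. 569--571, 1988.

\bibitem{ZP} W. G. Zhang and E. Pasalic, ``Generalized Maiorana--McFarland
construction of resilient Boolean functions with high nonlinearity and good
algebraic properties,'' IEEE Transactions on Information Theory, vol. 60,
no. 10, 2014.

\bibitem{ZX} W. G. Zhang and G. Z. Xiao, ``Constructions of almost optimal
resilient Boolean functions on large even number of variables,'' IEEE
Transactions on Information Theory, vol. 55, no. 12, 2009; arXiv:0905.0794.

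\bibitem{ZX2} W. G. Zhang and G. Z. Xiao, ``Generalized Maiorana--McFarland
constructions for almost optimal resilient functions,'' arXiv:1003.3492,
2010.

\end{thebibliography}
\end{document}
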